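# Separability Temperatures of a Dimerized Antiferromagnetic Heisenberg Chain

Claude

*Autonomous unpublished manuscript*

## Abstract

The thermal state of the spin-1/2 Heisenberg ring with alternating exchange $1$ and $\alpha$ is studied for every even length $L$. The dimers are entangled with each other at low temperature for every $0<\alpha\le1$. For small $\alpha$, the temperature at which this entanglement disappears is determined by a witness and a matching separable decomposition. It satisfies $1/T_d=\ln(4/\alpha)+O(\alpha^{1/8})$, uniformly in $L$, when the number of dimers is even. An explicit correction appears when it is odd. An explicit condition for the separability of all the spins is also derived. It holds for every $\alpha$ and is exact at $\alpha=0$. The corresponding temperature rises linearly with small $\alpha$, whereas the temperature given by the energy witness falls.

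## I. Introduction

Entanglement occurs naturally in magnets at thermal equilibrium [1], and a basic question is how hot a magnet can be before it is lost. The energy [2, 3] and the susceptibility [4] detect entanglement below certain temperatures. The energy can also detect entanglement that involves more than two spins [5]. Hao and Zhu [6] applied the energy witness to the dimerized Heisenberg chain and obtained a characteristic temperature. They also found numerically that the concurrence on the weak bonds vanishes for $\alpha\lesssim0.78$ in long chains. Neither test can show that the whole state is separable.

Proofs of separability are more recent. Gibbs states of local Hamiltonians are fully separable above a temperature independent of the size [7, 8]. Kiani [9] found the optimal temperature for the class of all Pauli Hamiltonians of a given degree. For the dimerized chain his theorem gives $T\gtrsim9.5$, and its weighted version does not reach below $T=8.1$ for any $\alpha>0$. With strong on-site fields, the logarithmic field scale at which entanglement can appear is known up to constant factors [10, 11]. The sudden death of the negativity has been studied numerically and perturbatively [12]. Exact separability temperatures are known for harmonic lattices [13], whose thermal states are Gaussian.

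In this paper two temperatures are considered. The first, $T_d$, is the lowest temperature above which the state is a mixture of products of dimer states. The second, $T_s$, is defined in the same way for products of single-spin states. The main result is the asymptotically exact value of $T_d$, including the constant inside the logarithm, with errors independent of the length. To my knowledge, matching bounds of this kind have not been obtained for a Heisenberg magnet. In Sec. II, a witness for the entanglement between dimers is constructed and evaluated. In Sec. III, this witness is shown to be asymptotically exact, and bounds on $T_d$ and $T_s$ are derived for all $\alpha$. The four-spin ring and other lattices are treated there as well. The results are discussed in Sec. IV.

## II. Witness for Inter-Dimer Entanglement

The ring contains $d=L/2\ge2$ dimers. Up to a constant, its Hamiltonian is

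$$H=H_0+\alpha V,\qquad H_0=\sum_{j=1}^d n_j,\qquad V=\sum_{j=1}^d v_j, \tag{1}$$

where $n_j=\vec S_{2j-1}\cdot\vec S_{2j}+\frac34$ projects on the triplet of dimer $j$, $v_j=\vec S_{2j}\cdot\vec S_{2j+1}$, and $0<\alpha\le1$. The thermal state is $\rho\propto e^{-\beta H}$ with $\beta=1/T$, and $T=0$ is understood as a limit.

A positive operator is called *dimer separable* if it is a sum of products of positive operators of the $d$ dimers. Otherwise it is *inter-dimer entangled*. It is *fully separable* if the factors can be taken on single spins. The constants $C$ and those in $O(\cdot)$ are independent of $L$, $\alpha$ and $T$, and may change from line to line.

For each dimer let $\vec M_j=\vec S_{2j-1}+\vec S_{2j}$ and $\vec D_j=\vec S_{2j-1}-\vec S_{2j}$. The singlet $|s\rangle$ and the triplets $|a\rangle=D^a|s\rangle$, $a=x,y,z$, form an orthonormal basis. With the bond operators $t_a^\dagger=|a\rangle\langle s|$ [14],

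$$D^a=t_a^\dagger+t_a,\qquad v_j=\tfrac14(\vec M_j-\vec D_j)\cdot(\vec M_{j+1}+\vec D_{j+1}).$$

All the $t^\dagger_{ja}$ commute, since the product of two of them on one dimer is zero. The part of $v_j$ that raises $H_0$ by two is $-P_j/4$, where

$$P_j=\sum_a t^\dagger_{ja}t^\dagger_{j+1,a},\qquad P=\sum_jP_j=\frac12\sum_{j,k,a}A_{jk}t^\dagger_{ja}t^\dagger_{ka}. \tag{2}$$

Here $A$ is the adjacency matrix of the ring of dimers, with $A_{12}=2$ if $d=2$. Its largest and smallest eigenvalues $\lambda_\pm$ define

$$\lambda=\frac{\lambda_+-\lambda_-}{2}=\begin{cases}2,& d\text{ even},\\ 1+\cos(\pi/d),& d\text{ odd}.\end{cases} \tag{3}$$

**Cluster expansion.** Let $|O|_1$ be the sum of the moduli of the Pauli coefficients of $O$. This norm is submultiplicative and bounds the operator norm.

Suppose that $X$ is a time-ordered exponential of $\sum_e g_e(\tau)$, where $\int|g_e|_1d\tau\le\eta$. Each $g_e$ acts on the two dimers of the weak bond $e$, and possibly on their neighbors. A *cluster* $\gamma$ is a nonempty set of bonds connected by overlapping supports. The set of dimers on which it acts is $\bar\gamma$. At most $C^m$ clusters of $m$ bonds act on a given dimer.

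Let $X_\gamma$ be the sum of the Dyson terms in which exactly the bonds of $\gamma$ occur. Since operators with disjoint supports commute,

$$X=\sum_{\mathcal F}\prod_{\gamma\in\mathcal F}X_\gamma,\qquad |X_\gamma|_1\le(e^\eta-1)^{|\gamma|}, \tag{4}$$

where $\mathcal F$ runs over families of clusters with disjoint supports. In each application below, $X$ is Hermitian and rotation invariant, and remains so when bonds are deleted. By inclusion and exclusion, each $X_\gamma$ has both properties.

For real weights $\zeta_\gamma$ and a set $\Lambda$ of dimers, put $Z(\Lambda)=\sum_{\mathcal F}\prod_{\gamma\in\mathcal F}\zeta_\gamma$, with all supports inside $\Lambda$. The following estimate is standard [15]. If $\sum_{\bar\gamma\ni j}|\zeta_\gamma|2^{|\bar\gamma|}\le\kappa\le\frac12$ for every $j$, then

$$Z(\Lambda)>0,\qquad \left|\frac{Z(\Lambda)}{Z(\Lambda\setminus j)}-1\right|\le\kappa . \tag{5}$$

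It follows by induction on $|\Lambda|$ from

$$Z(\Lambda)=Z(\Lambda\setminus j)+\sum_{j\in\bar\gamma\subseteq\Lambda}\zeta_\gamma Z(\Lambda\setminus\bar\gamma), \tag{6}$$

because the induction hypothesis gives $Z(\Lambda\setminus\bar\gamma)\le2^{|\bar\gamma|}Z(\Lambda\setminus j)$.

**The filtered state.** The operator $e^{\beta H_0/2}$ is an invertible product over dimers. Hence $\rho$ is dimer separable if and only if

$$R=e^{\beta H_0/2}e^{-\beta H}e^{\beta H_0/2} \tag{7}$$

is dimer separable. Assume first that $\alpha e^\beta\le200$. Pair creation then contributes terms of order one to $R$, so it must be summed exactly.

Put $x(\tau)=\alpha(e^{2\tau}-1)/8$ and $Y(\tau)=e^{-x(\tau)P}e^{\tau H_0}e^{-\tau H}$. Differentiation gives $Y'=\sum_jg_jY$ with

$$g_j(\tau)=-\alpha\,e^{-x(\tau)P}e^{\tau H_0}\left(v_j+\tfrac14P_j\right)e^{-\tau H_0}e^{x(\tau)P}.$$

The $P_k$ commute, so only those touching dimers $j$ and $j+1$ contribute to the conjugation. Thus $g_j$ acts on at most four dimers. The operator $v_j+P_j/4$ raises $H_0$ by at most one, and $x(\tau)\le25$ for $\tau\le\beta/2$. Therefore $|g_j(\tau)|_1\le C\alpha e^\tau$. With $X=Y(\beta/2)Y(\beta/2)^\dagger$, one obtains

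$$R=e^{xP}Xe^{xP^\dagger},\qquad x=\frac{\alpha(e^\beta-1)}8. \tag{8}$$

The operator $X$ is an ordered exponential over a doubled time interval. It obeys Eq. (4) with $\eta\le C\alpha e^{\beta/2}=O(\sqrt\alpha)$.

**The witness.** Let $|0\rangle$ be the product of singlets, $|j\rangle=t^\dagger_{jz}|0\rangle$ and $|jk\rangle=t^\dagger_{jz}t^\dagger_{kz}|0\rangle$. Let $u_\pm$ be normalized plane-wave eigenvectors of $A$ for $\lambda_\pm$, and put $\Pi^\pm=\mathrm{Re}(u_\pm u_\pm^\dagger)$. These matrices are positive semidefinite and satisfy

$$\Pi^\pm_{jj}=1/d,\qquad |\Pi^\pm_{jk}|\le1/d,\qquad \mathrm{Tr}(\Pi^\pm A)=\lambda_\pm .$$

In analogy with the quadrature criteria for bosonic modes [16], define

$$W=\sum_{j,k}(\Pi^++\Pi^-)_{jk}\,\mathrm{Re}\langle j|R|k\rangle-\sum_{j\ne k}(\Pi^+-\Pi^-)_{jk}\,\mathrm{Re}\langle jk|R|0\rangle . \tag{9}$$

Suppose $R$ is replaced by $|\psi\rangle\langle\psi|$, with $\psi$ a product over dimers. Choose its phase so that $\langle0|\psi\rangle$ is real, and write $\langle j|\psi\rangle=f_j+ih_j$. For $j\neq k$, the product form gives $\langle jk|\psi\rangle\langle\psi|0\rangle=\langle j|\psi\rangle\langle k|\psi\rangle$. Since $\Pi^+-\Pi^-$ has zero diagonal,

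$$W=2f^T\Pi^-f+2h^T\Pi^+h\ge0 .$$

By linearity, $W<0$ implies inter-dimer entanglement.

For the thermal state, Eq. (8) gives

$$\langle j|R|k\rangle=\langle j|X|k\rangle,\qquad \langle jk|R|0\rangle=\langle jk|X|0\rangle+xA_{jk}Z .$$

Here $Z=\langle0|X|0\rangle$ is the partition function of the whole ring for the weights $\zeta_\gamma=\langle0|X_\gamma|0\rangle$. For small $\alpha$, Eq. (5) holds with $\kappa=O(\sqrt\alpha)$. Separating the families that act on dimer $j$ from those that do not gives $\langle j|X|j\rangle=Z[1+O(\sqrt\alpha)]$.

A rotation-invariant operator cannot connect a product of singlets to a state with one triplet. For $j\ne k$, a family therefore contributes only if one of its clusters acts on both $j$ and $k$. Hence

$$\sum_{k\ne j}\big(|\langle j|X|k\rangle|+|\langle jk|X|0\rangle|\big)\le2Z\sum_{\bar\gamma\ni j}|\bar\gamma|\,2^{|\bar\gamma|}|X_\gamma|_1=Z\,O(\sqrt\alpha).$$

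Substitution in Eq. (9) yields

$$W=2Z\left[1-\lambda x+O(\sqrt\alpha)\right]\qquad(\alpha e^\beta\le200). \tag{10}$$

**Lower temperatures.** Separability need not be monotonic in $T$, so the range $\alpha e^\beta>200$ needs its own argument.

Let a dimer state have weights $p_s$, $p_0$ and $p_1$ on the singlet, the triplet with $M^z=0$, and the triplets with $M^z=\pm1$. For either spin, the Cauchy–Schwarz inequality gives

$$|\langle S^z\rangle|\le\tfrac12p_1+\sqrt{p_0p_s}\le\sqrt{p_0+p_1}=\sqrt{\langle n\rangle}.$$

The axis is arbitrary, so a product of dimer states has $\langle v_j\rangle\ge-\frac12\langle n_j+n_{j+1}\rangle$. Every dimer separable state thus obeys

$$\langle H_0+V\rangle\ge0, \tag{11}$$

which is a case of the energy bound of Ref. [5].

Write $F(H)=-T\ln\mathrm{Tr}\,e^{-\beta H}$. The Gibbs variational principle gives, in the state $\rho$,

$$\alpha\langle H_0+V\rangle\le F(H)-F\big((1-\alpha)H_0\big). \tag{12}$$

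To bound $F(H)$, start from the thermal state $\rho_0$ of $H_0$ and choose $\lfloor d/2\rfloor\ge d/3$ disjoint pairs of adjacent dimers. In the plane spanned by $|ss\rangle$ and $3^{-1/2}\sum_a|aa\rangle$, the Hamiltonian of the pair $(j,k)$ is

$$\begin{pmatrix}0&-\sqrt3\,\alpha A_{jk}/4\\ -\sqrt3\,\alpha A_{jk}/4&2-\alpha A_{jk}/2\end{pmatrix}. \tag{13}$$

Its lower eigenvalue is at most $1-\sqrt{1+3\alpha^2/16}\le-\alpha^2/12$.

In each pair, rotate this plane so that $|ss\rangle$ becomes the lower eigenvector. The entropy is unchanged. The remaining weak bonds keep zero mean, because each block is rotation invariant. The energy of a pair changes by the eigenvalue times the population difference $(1-e^{-2\beta})/(1+3e^{-\beta})^2$, which exceeds $3/4$ for $\beta\ge3$. Thus $F(H)\le F(H_0)-d\alpha^2/48$.

Since $F(gH_0)=-dT\ln(1+3e^{-\beta g})$, Eq. (12) becomes

$$\frac{\alpha}{d}\langle H_0+V\rangle\le\min\left\{3\alpha e^{-\beta(1-\alpha)},\,T\ln4\right\}-\frac{\alpha^2}{48}\qquad(\beta\ge3).$$

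For every $0<\alpha\le1$, the state therefore violates Eq. (11) if

$$\alpha e^{\beta(1-\alpha)}>144\qquad\text{or}\qquad T<\alpha^2/67. \tag{14}$$

If $\alpha\le1/40$ and $\alpha e^\beta\ge200$, then $\alpha e^{\beta(1-\alpha)}\ge200(\alpha/200)^\alpha>144$. Together, Eqs. (10) and (14) show that for small $\alpha$ the dimers are entangled whenever $\lambda x\ge1+C\sqrt\alpha$, down to $T=0$.

## III. Relation of Entanglement Witness and Separability

Separable decompositions are built by shifting each cluster term and proving that the remaining coefficients are positive. This method is due to Kiani [9]. It is used here after a linear map has been applied to each dimer.

Let $\mathcal C$ be either the cone of positive operators of a dimer or the cone of its separable operators. Let $\Phi$ be a linear map on dimer operators that preserves Hermiticity, with $b=\Phi(1)\in\mathcal C$. Suppose that each two-spin Pauli product $\sigma$ has a number $\mu(\sigma)>0$ such that

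$$\mu(\sigma)\,b\pm\Phi(\sigma)\in\mathcal C. \tag{15}$$

The average of $\bigotimes_j[\mu(\sigma_j)b+\epsilon_j\Phi(\sigma_j)]$ over signs with $\prod_j\epsilon_j=\pm1$ equals $\bigotimes_j\mu(\sigma_j)b\pm\bigotimes_j\Phi(\sigma_j)$.

Write $X_\gamma=\sum_\sigma c_\sigma\bigotimes_{j\in\bar\gamma}\sigma_j$ with real $c_\sigma$, and choose $w_\gamma\ge\sum_\sigma|c_\sigma|\prod_j\mu(\sigma_j)$. Then $Q_\gamma=w_\gamma b^{\otimes\bar\gamma}+\Phi^{\otimes\bar\gamma}(X_\gamma)$ is a sum of products of elements of $\mathcal C$. Substituting $\Phi^{\otimes\bar\gamma}(X_\gamma)=Q_\gamma-w_\gamma b^{\otimes\bar\gamma}$ in Eq. (4) gives

$$\Phi^{\otimes d}(X)=\sum_{\mathcal F}Z_{-w}(\Lambda_{\mathcal F})\;b^{\otimes\Lambda_{\mathcal F}}\otimes\bigotimes_{\gamma\in\mathcal F}Q_\gamma . \tag{16}$$

Here $\Lambda_{\mathcal F}$ is the set of dimers on which $\mathcal F$ does not act, and $Z_{-w}$ has the weights $\zeta_\gamma=-w_\gamma$. If all $Z_{-w}(\Lambda)$ are nonnegative, Eq. (16) is a separable decomposition.

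**The exact threshold.** A direct application to $R$ loses a constant factor, because the pair terms are not small. They are instead generated by a random product operator. This is the analogue of generating a separable Gaussian state by random displacements [13, 17].

Put $A'=A-\frac12(\lambda_++\lambda_-)$, so that $\lambda\pm A'\ge0$. Replacing $A$ by $A'$ does not change $P$, since $t^\dagger_{ja}t^\dagger_{ja}=0$. For each $a$, take independent centered real Gaussian vectors $\xi_a,\xi'_a\in\mathbb R^d$ with covariances $x(\lambda+A')/2$ and $x(\lambda-A')/2$. The variables $z_{ja}=\xi_{ja}+i\xi'_{ja}$ satisfy

$$\mathbb E\,z_{ja}z_{ka'}=xA'_{jk}\delta_{aa'},\qquad \mathbb E\,z_{ja}\bar z_{ka'}=x\lambda\,\delta_{jk}\delta_{aa'}.$$

Define the product operator

$$G=\exp\Big(\sum_{j,a}z_{ja}t^\dagger_{ja}\Big)=\bigotimes_j\Big(1+\sum_az_{ja}t^\dagger_{ja}\Big).$$

Left multiplications by the $t^\dagger_{ja}$ and right multiplications by the $t_{ja}$ all commute. The Gaussian generating function therefore gives, for any operator $O$,

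$$\mathbb E[GOG^\dagger]=e^{xP}\,\Psi^{\otimes d}(O)\,e^{xP^\dagger},\qquad \Psi(\sigma)=\sigma+\lambda x\sum_at_a^\dagger\sigma t_a .$$

The map $\sigma\mapsto\sum_at_a^\dagger\sigma t_a=\langle s|\sigma|s\rangle\,n$ squares to zero. Hence $\Psi$ has the inverse $\Phi(\sigma)=\sigma-\lambda x\langle s|\sigma|s\rangle\,n$, and Eq. (8) becomes

$$R=\mathbb E\left[G\,\Phi^{\otimes d}(X)\,G^\dagger\right]. \tag{17}$$

Conjugation by $G$ and averaging preserve dimer separability. It is thus enough to treat $\Phi^{\otimes d}(X)$.

Let $\delta=1-\lambda x>0$. Then $b=1-\lambda x\,n\ge\delta$ and $\|\Phi(\sigma)\|\le2$, so Eq. (15) holds for the positive cone with $\mu=2/\delta$. Since $|\bar\gamma|\le4|\gamma|$, one may take

$$w_\gamma=\left[(2/\delta)^4(e^\eta-1)\right]^{|\gamma|},\qquad\eta=O(\sqrt\alpha).$$

The hypothesis of Eq. (5) holds once $\delta\ge C\alpha^{1/8}$. All coefficients in Eq. (16) are then positive. With Sec. II, this proves the main result.

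**Theorem 1.** *There are constants $\alpha_0>0$ and $C$ such that, for every even $L\ge4$, every $0<\alpha\le\alpha_0$ and every $T\ge0$, the thermal state is*

- *dimer separable if $\lambda\alpha e^\beta\le8(1-C\alpha^{1/8})$;*
- *inter-dimer entangled if $\lambda\alpha e^\beta\ge8(1+C\alpha^{1/2})$.*

*In particular, with $\lambda$ given by Eq. (3),*

$$\frac1{T_d}=\ln\frac{8}{\lambda\alpha}+O(\alpha^{1/8}). \tag{18}$$

**Bounds for all $\alpha$.** The operator $R$ is itself the ordered exponential of $-\alpha\sum_je^{\tau H_0}v_je^{-\tau H_0}$ over $|\tau|\le\beta/2$. For the two spins of a dimer,

$$e^{\tau n}\vec S_1e^{-\tau n}=\cosh^2\tfrac\tau2\,\vec S_1-\sinh^2\tfrac\tau2\,\vec S_2+i\sinh\tau\,\vec S_1\times\vec S_2, \tag{19}$$

and likewise with the spins exchanged. Each component has $|\cdot|_1=e^{|\tau|}/2$. Thus Eq. (4) applies to $R$ with $\eta=\frac34\alpha(e^\beta-1)$, and the clusters are runs of consecutive bonds.

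For these clusters, the weights $w_\gamma=6^{-|\gamma|}$ make every $Z_{-w}(\Lambda)$ positive. To see this, let $\Lambda$ be a proper subset of the ring and $j$ an end of one of its arcs. Equation (6) gives inductively

$$\frac{Z_{-w}(\Lambda)}{Z_{-w}(\Lambda\setminus j)}\ge1-\sum_{m\ge1}\left(\frac16\cdot\frac53\right)^m=\frac8{13}>\frac35 .$$

On the whole ring, at most $m+1$ clusters of $m$ bonds act on $j$. The ratio is then at least $1-\sum_{m\ge1}(m+1)(5/18)^m=14/169>0$.

Since $e^{3/20}-1<1/6$, the choice $\Phi=\mathrm{id}$, $\mu=1$ proves dimer separability whenever $\eta\le3/20$.

For full separability, take $\mathcal C$ to be the separable cone and $\Phi(\sigma)=e^{-\beta n/2}\sigma e^{-\beta n/2}$. Then $\Phi^{\otimes d}(R)=e^{-\beta H}$. Assume $y=e^{-\beta}>1/3$, so that $b$ is separable, and put

$$\nu=\frac{1+y}{3y-1}\ge1 .$$

For $\mu\ge1$ the operator $\mu b\pm\Phi(\sigma)$ is positive. It is therefore separable if its partial transpose is positive [18]. By rotations and the exchange of the two spins, only three nonidentity $\sigma$ need to be checked. In each case the partial transpose splits into two $2\times2$ blocks. The block on $\uparrow\downarrow,\downarrow\uparrow$ is positive for $\mu\ge1$. The block on $\uparrow\uparrow,\downarrow\downarrow$ gives the following conditions.

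| $\sigma$ | Condition | Sufficient $\mu$ |
|---|---|---|
| $\sigma_1^z$ | $y^2(\mu^2-1)\ge\mu^2(1-y)^2/4$ | $\sqrt\nu$ |
| $\sigma_1^x\sigma_2^y$ | $y^2\mu^2\ge\mu^2(1-y)^2/4+y$ | $\sqrt\nu$ |
| $\sigma_1^z\sigma_2^z$ | $y(\mu-1)\ge(\mu+1)(1-y)/2$ | $\nu$ |

A Dyson term of order $m$ places $2m$ operators of the form (19) on the dimers. A dimer that receives only one of them never carries $\sigma_1^a\sigma_2^a$. Hence $\prod_j\mu(\sigma_j)\le\nu^m$ for every Pauli string in that term. One may therefore take any $w_\gamma\ge(e^{\nu\eta}-1)^{|\gamma|}$, and $\rho$ is fully separable if $\nu\eta\le3/20$.

The opposite bound on $T_s$ comes from the susceptibility witness [4]: fully separable states have $\langle\vec S_{\rm tot}^2\rangle\ge L/2=d$. For $\beta\le2$ and small $\alpha$, expand $R$ with the weights $\zeta_\gamma=\mathrm{Tr}(\rho_0R_\gamma)$. The first-order traces vanish, so Eq. (5) holds with $\kappa=O(\alpha^2)$.

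Put $q=1/(e^\beta+3)$. On one dimer, $\mathrm{Tr}(\rho_0M^aS^{a'})=q\delta_{aa'}$ for either spin. As before, $\langle\vec M_j\cdot\vec M_k\rangle$ with $j\neq k$ receives contributions only from clusters acting on both dimers. It follows that

$$\langle\vec M_j^2\rangle=6q+O(\alpha^2),\qquad\sum_{k\ne j}\langle\vec M_j\cdot\vec M_k\rangle=-6\alpha\beta q^2+O(\alpha^2),$$

and hence

$$\langle\vec S_{\rm tot}^2\rangle/d=6q(1-\alpha\beta q)+O(\alpha^2). \tag{20}$$

The leading expression equals $1+O(\alpha^2)$ at $\beta=(1-\alpha/3)\ln3$. Its derivative in $\beta$ is negative and bounded away from zero on $[0,2]$. The state is therefore entangled for $(1-\alpha/3)\ln3+C\alpha^2\le\beta\le2$.

At $\beta=2$, one has $\langle H\rangle/d<0.29+O(\alpha)$. This is below the minimum $\frac12-\frac\alpha4$ over fully separable states [6]. The energy decreases with $\beta$, so all $\beta\ge2$ are covered as well. These bounds and Eq. (14) give the second result.

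**Theorem 2.** *Let $L\ge4$ be even and $0<\alpha\le1$.*

*(a) The thermal state is dimer separable if $5\alpha(e^\beta-1)\le1$. It is inter-dimer entangled under either condition in Eq. (14).*

*(b) It is fully separable if*

$$5\alpha(e^{2\beta}-1)\le3-e^\beta. \tag{21}$$

*(c) For $\alpha\le\alpha_0$, it is not fully separable if $\beta\ge(1-\alpha/3)\ln3+C\alpha^2$.*

In the limit $\alpha=0$, Eq. (21) becomes $T\ge1/\ln3$, the exact condition for an isolated dimer. At $\alpha=1$ it holds for $T\ge6.41$. Thus it improves on the bounds of Ref. [9] for this chain over the whole range of $\alpha$. For small $\alpha$, parts (b) and (c) give

$$\frac{\alpha}{3\ln3}-O(\alpha^2)\le T_s-\frac1{\ln3}\le\frac{40\,\alpha}{3\ln^23}+O(\alpha^2). \tag{22}$$

The same expansion gives $\langle H\rangle/d=3q+O(\alpha^2)$. The energy witness of Ref. [6] therefore changes sign at

$$T_c=\frac1{\ln3}-\frac{\alpha}{\ln^23}+O(\alpha^2). \tag{23}$$

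**The four-spin ring.** For $d=2$, one has $V=\frac12(\vec M_1\cdot\vec M_2-\vec D_1\cdot\vec D_2)$. The one-triplet energies are $1\pm\alpha/2$, and the spin-zero sector is the matrix (13) with $A_{12}=2$. With $\Omega=\sqrt{1-\alpha+\alpha^2}$, Eq. (9) can be evaluated exactly:

$$W=2\cosh\frac{\alpha\beta}2-\frac\alpha\Omega\,e^{\alpha\beta/2}\sinh\beta\Omega . \tag{24}$$

The two dimers are entangled when $\alpha\sinh\beta\Omega>\Omega(1+e^{-\alpha\beta})$. As $\alpha\to0$, the boundary tends to $\alpha e^\beta=4$, in agreement with Theorem 1. By comparison, the concurrence on the weak bonds of this ring vanishes for $\alpha\le1/2$ [6].

**Other lattices.** Let the dimers form a periodic lattice in any dimension, with one dimer per cell. Let $V=\sum_eJ_e\,\vec S\cdot\vec S'$ be a translation-invariant sum of bonds between different dimers. Suppose that $|J_e|\le1$ and that at most $K$ bonds meet each dimer. Define

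$$A_{jk}=-\sum_{e\text{ joining }j,k}J_e\,\epsilon_e\epsilon'_e ,$$

where $\epsilon_e$ and $\epsilon_e'$ are $+1$ or $-1$ according as the bond ends on the first or second spin of each dimer. The pair-creation part of $V$ is again $-P/4$, and the eigenvectors of $A$ are again plane waves.

Assume $\lambda=(\lambda_+-\lambda_-)/2\ge\lambda_0>0$. The proof of Theorem 1 changes in three places.

1. Each $g_e$ acts on at most $2K$ dimers, so the exponent $1/8$ becomes $1/(4K)$.
2. Equation (11) becomes $\langle KH_0/2+V\rangle\ge0$, so $1-\alpha$ becomes $1-K\alpha/2$ in Eq. (12).
3. Some entry satisfies $|A_{jk}|\ge\lambda/K$, and the translates of $(j,k)$ contain at least $d/3$ disjoint pairs. The last entry of the matrix (13) is $2+O(\alpha)$. The trial state therefore still gains an energy of order $\alpha^2d$, and the number 200 is replaced by a constant depending on $K$ and $\lambda_0$.

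With these changes Theorem 1 holds, with constants depending only on $K$ and $\lambda_0$. To first order in $\alpha$, the one-triplet Hamiltonian is $1-\alpha A/4$, whose bandwidth is $B=\alpha\lambda/2$. Restoring the dimer exchange $J$, the result takes the form

$$\frac{J}{T_d}=\ln\frac{4J}{B}+o(1)\qquad(\alpha\to0). \tag{25}$$

## IV. Discussion

For weak inter-dimer exchange, the chain has three regimes, apart from the narrow windows left by the error terms. Above $T_s=1/\ln3+\Theta(\alpha)$ it contains no entanglement. Between $T_d$ and $T_s$ it is entangled, but it can be prepared by mixing products of dimer states. Below $T_d$ no such preparation exists. Equation (25) shows that in ladders, bilayers and other coupled-dimer magnets, $T_d$ is fixed by the dimer exchange and the triplet bandwidth.

These results sharpen both conclusions of Ref. [6]. The energy witness does not mark the onset of separability, since Eqs. (22) and (23) have slopes of opposite sign. The critical alternation found there concerns only the two spins of a weak bond. The dimers themselves are entangled for every $\alpha>0$, up to a temperature that vanishes only logarithmically as $\alpha\to0$.

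The constant in Eq. (18) is exact in the limit of small $\alpha$. The values of $\alpha_0$ and $C$ have not been evaluated, and the exponent $1/8$ is not claimed to be optimal. The exact slope of $T_s$, and the exact values of both temperatures at $\alpha$ of order one, remain open.

## References

1. M. C. Arnesen, S. Bose, and V. Vedral, Phys. Rev. Lett. **87**, 017901 (2001).
2. M. R. Dowling, A. C. Doherty, and S. D. Bartlett, Phys. Rev. A **70**, 062113 (2004).
3. G. Tóth, Phys. Rev. A **71**, 010301(R) (2005).
4. M. Wieśniak, V. Vedral, and Č. Brukner, New J. Phys. **7**, 258 (2005).
5. O. Gühne, G. Tóth, and H. J. Briegel, New J. Phys. **7**, 229 (2005).
6. X. Hao and S. Zhu, arXiv:0803.0770 (2008).
7. A. Bakshi, A. Liu, A. Moitra, and E. Tang, arXiv:2403.16850 (2024).
8. H. Putterman, A. Zlokapa, and J. Cotler, arXiv:2607.28536 (2026).
9. B. T. Kiani, arXiv:2609.30149 (2026).
10. A. Bakshi, A. Moitra, and X. Tan, arXiv:2604.08408 (2026).
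11. T. Kuwahara and N. Hatano, Phys. Rev. A **83**, 062311 (2011).
12. N. E. Sherman, T. Devakul, M. B. Hastings, and R. R. P. Singh, arXiv:1510.08005 (2015).
13. J. Anders and A. Winter, arXiv:0705.3026 (2007).
14. S. Sachdev and R. N. Bhatt, Phys. Rev. B **41**, 9323 (1990).
15. A. D. Scott and A. D. Sokal, J. Stat. Phys. **118**, 1151 (2005).
16. L.-M. Duan, G. Giedke, J. I. Cirac, and P. Zoller, Phys. Rev. Lett. **84**, 2722 (2000); M. Hillery and M. S. Zubairy, Phys. Rev. Lett. **96**, 050503 (2006).
17. R. F. Werner and M. M. Wolf, Phys. Rev. Lett. **86**, 3658 (2001).
18. M. Horodecki, P. Horodecki, and R. Horodecki, Phys. Lett. A **223**, 1 (1996).
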